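\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\cn}{\mathbb C}
\newcommand{\dn}{\mathbb D}
\newcommand{\CC}{\underline{\mathbb C}}
\newcommand{\U}[1]{\mathrm U(#1)}
\newcommand{\GL}{\mathrm{GL}(n,\mathbb C)}
\newcommand{\dbar}{\bar\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A sharp energy bound for harmonic maps]{Holomorphic families, factorizations and a sharp energy bound for harmonic maps}
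\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth map from a compact Riemann surface to the unitary group determines a pencil of holomorphic vector bundles. We bound the energy of the map from below by a weighted degree of this pencil, and show that equality holds precisely for harmonic maps. Thus every harmonic map, in any genus and whether stable or not, saturates a bound of Bogomolny type. The part of the bound contributed by the unstable bundles is attained precisely by the harmonic maps of finite uniton number. We also show that each sublevel set of the energy is weakly homotopy equivalent to a space of holomorphic bundles of bounded weighted degree.
\end{abstract}

\maketitle

\section{Introduction}

K.~Uhlenbeck \cite{uhlenbeck} proved that every harmonic map from the $2$-sphere to the unitary group $\U n$ is a finite product of unitons. G.~Valli \cite{valli} showed that each uniton changes the energy by a fixed multiple of its degree, and R.~S.~Ward \cite{ward} and C.~K.~Anand \cite{anand} encoded these maps in holomorphic bundles over a complex surface. The harmonic maps of \emph{finite uniton number} from any Riemann surface are now given by explicit algebraic formulae, due to M.~J.~Ferreira, B.~A.~Sim\~oes and J.~C.~Wood \cite{fsw} and, for general factorizations, to M.~Svensson and Wood \cite{svensson-wood}.

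This leaves two basic questions. The first is how the holomorphic description is related to the variational problem. The classical link is the Bogomolny bound for maps into a Grassmannian, see \cite{belavin-polyakov}: the energy is at least a multiple of the topological degree. But only holomorphic and antiholomorphic maps attain it; moreover, every non-constant harmonic $2$-sphere in $\U n$ is unstable \cite{burstall-rawnsley}. The second question is what takes the place of the unitons and their degrees when the uniton number is infinite, as it may be in positive genus. For maps into $\mathrm{SU}(2)$, N.~J.~Hitchin \cite{hitchin} treated tori by spectral curves, and S.~Heller \cite{heller} used curves in moduli spaces of bundles in genus two.

Here we address both questions by one inequality. Let $M$ be a compact connected Riemann surface and $\varphi:M\to\U n$ \emph{any} smooth map. The operators
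$$
\dbar+\tfrac12(1-\lambda)\varphi^{-1}\dbar\varphi\qquad(\lambda\in\cn)
$$
define a pencil of holomorphic bundles $V^\varphi_\lambda$ over $M$. We attach to it a positive measure $\nu_\varphi$ on $\cn$, which depends only on the holomorphic isomorphism class of the pencil. This measure has an atom of positive integer mass at each $\lambda$ for which $V^\varphi_\lambda$ is not semistable. Where the bundles are stable, it is the area form of the curve that they trace in the moduli space. Let $\dn$ be the open unit disc. Our main result, Theorem \ref{th:main}, is that the energy satisfies
\begin{equation}\label{main-intro}
E(\varphi)\ \geq\ 8\pi\int_{\dn}\re\frac{1+\lambda^2}{1-\lambda^2}\dd\nu_\varphi(\lambda),
\end{equation}
\emph{with equality if and only if $\varphi$ is harmonic}. By composing with totally geodesic immersions into $\U n$, we obtain the same statement for maps into compact Lie groups and symmetric spaces with the induced metrics.

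If we keep only the atoms of $\nu_\varphi$, then equality characterizes the harmonic maps of finite uniton number among all smooth maps (Theorem \ref{th:finite}); compare the criterion of \cite{apw}, which applies to maps already known to be harmonic. In particular, all harmonic $2$-spheres are absolute minimizers under an explicit constraint. We also extend Valli's formula to all harmonic maps (Corollary \ref{co:valli}). For harmonic maps whose bundles are generically simple, we show that those bundles determine the map up to finitely many explicit factors (Theorem \ref{th:torelli}).

Finally, the right-hand side of \eqref{main-intro} governs the whole filtration of the mapping space by energy. For every $c$, the set of maps with $E<8\pi c$ is weakly homotopy equivalent to a space of holomorphic bundles over $\cn\times M$ of weighted degree less than $c$ (Theorem \ref{th:homotopy}). This is in the spirit of the description of the Yang--Mills stratification by M.~F.~Atiyah and R.~Bott \cite{atiyah-bott}. The proof uses no gradient flow, so bubbling does not arise. We do not obtain explicit formulae for maps of infinite uniton number, nor do we determine which curves in the moduli space come from harmonic maps.

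The tools are classical. We use S.~K.~Donaldson's functional \cite{donaldson85} and, as in \cite{donaldson92}, factorization in the loop group. Lemma \ref{le:harmonic} is an elementary form of D.~Quillen's curvature formula \cite{quillen}, and Proposition \ref{pr:subharmonic} is a minimum principle of the type found by C.~O.~Kiselman \cite{kiselman}. The multiplicities come from S.~G.~Langton's algorithm \cite{langton}. The weighted Dirichlet integrals are those of \cite{richter-sundberg}, and Proposition \ref{pr:identity} is modelled on Julia's lemma.

Section \ref{sec:families} constructs the measure, and \S\ref{sec:identity} proves an identity for its weighted mass. We apply this to harmonic maps in \S\ref{sec:harmonic}, to factorizations in \S\ref{sec:fact}, and to the sublevel sets of the energy in \S\ref{sec:filtration}.

\section{Some basic formulae for holomorphic families}\label{sec:families}

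\subsection{The Donaldson functional}

All maps, forms and subbundles are smooth. Write $\CC^n=M\times\cn^n$, and let $z=x+\mathrm iy$ be a local complex coordinate. A matrix-valued $(0,1)$-form $B=b\dd\zbar$ defines a holomorphic bundle $V_B=(\CC^n,\dbar+B)$ of degree zero. Recall that $V_B$ is \emph{semistable} if it has no holomorphic subbundle of positive degree, and \emph{stable} if all its proper non-zero holomorphic subbundles have negative degree. Set
$$
\|B\|^2=\frac1\pi\int_M\tr(bb^*)\dd x\dd y .
$$
The unitary connection $\mathrm d+b\dd\zbar-b^*\dd z$ has curvature $F_B\dd z\wedge\mathrm d\zbar$, where
$$
F_B=b_z+(b_z)^*+[b,b^*].
$$
We call $B$ \emph{flat} if $F_B=0$. A map $g:M\to\GL$ acts by $g\cdot B=gBg^{-1}-(\dbar g)g^{-1}$, and gives an isomorphism $V_B\to V_{g\cdot B}$.

By a \emph{metric} we mean a map $h$ from $M$ to the positive definite Hermitian matrices. The \emph{Donaldson functional} $L_B(h)$ is determined by $L_B(I)=0$ and the rule
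\begin{equation}\label{donaldson}
\frac{\mathrm d}{\mathrm dt}L_B(g_t^*g_t)=\frac2\pi\re\int_M\tr\bigl(\dot g_tg_t^{-1}F_{g_t\cdot B}\bigr)\dd x\dd y
\end{equation}
for every path $g_t$. We use the following known facts, see \cite{donaldson83,donaldson85} and \cite[Chapter VI]{kobayashi}.
\begin{itemize}
\item[(D1)] $L_B(h)$ is well defined and smooth in $(B,h)$, and $L_B(g^*hg)=L_B(g^*g)+L_{g\cdot B}(h)$.
\item[(D2)] $L_B$ is convex along each geodesic $t\mapsto h_0\#_th_1=h_0^{1/2}\bigl(h_0^{-1/2}h_1h_0^{-1/2}\bigr)^th_0^{1/2}$.
\item[(D3)] If $V_B$ is semistable, then $L_B$ is bounded below. If $V_B$ is stable, then $g\cdot B$ is flat for some $g$.
\end{itemize}
Define
$$
\kappa(B)=-\inf_hL_B(h)\in[0,\infty].
$$
This function is lower semicontinuous. By \eqref{donaldson} and (D2), \emph{$\kappa(B)=0$ if and only if $B$ is flat}. By (D1),
\begin{equation}\label{kappa-gauge}
\kappa(g\cdot B)=\kappa(B)+L_B(g^*g).
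\end{equation}

We shall need to choose nearly minimizing metrics in families.

\begin{lemma}\label{le:patch}
Let $Z$ be a compact manifold, possibly with boundary. Let $\mathcal H$ be a set of positive definite matrix-valued maps on a fixed manifold which is closed under the operations $\#_t$ $(0\le t\le1)$. Let $J:Z\times\mathcal H\to\mathbb R$ be continuous in the first variable and convex along geodesics in the second. Suppose that, for each $q\in Z$, there is $h\in\mathcal H$ with $J(q,h)<0$. Then there is a smooth family $h_q\in\mathcal H$ with $J(q,h_q)<0$ for all $q$.
\end{lemma}

\begin{proof}
Choose a finite open cover $U_1,\dots,U_r$ and $h_i\in\mathcal H$ with $J(\cdot,h_i)<0$ on $U_i$. Choose smooth $\rho_i:Z\to[0,1]$, supported in $U_i$, such that the sets $\{\rho_i=1\}$ cover $Z$. Put $H_1=h_1$ and $H_i(q)=H_{i-1}(q)\#_{\rho_i(q)}h_i$. By convexity and induction, $J(q,H_i(q))<0$ whenever $\rho_j(q)=1$ for some $j\le i$. Take $h_q=H_r(q)$.
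\end{proof}

\subsection{The measure of a family}

Let $U\subset\cn$ be open and connected. A \emph{holomorphic family} over $U$ is a form $B(\lambda)$ as above which is smooth on $U\times M$ and holomorphic in $\lambda$; it defines a holomorphic bundle over $U\times M$. A \emph{gauge transformation} over $U$ is a map $g:U\times M\to\GL$ which is holomorphic in $\lambda$.

\begin{lemma}\label{le:harmonic}
For any holomorphic family $B$ and gauge transformation $g$, the function
$$
H=\|g\cdot B\|^2-\|B\|^2-L_B(g^*g)
$$
is harmonic on $U$.
\end{lemma}

\begin{proof}
For a path $g_t$, write $\eta=\dot g_tg_t^{-1}$ and $g_t\cdot B=b\dd\zbar$, so that $\dot b=[\eta,b]-\eta_{\zbar}$. Integration by parts gives
$$
\frac{\mathrm d}{\mathrm dt}\|g_t\cdot B\|^2=\frac2\pi\re\int_M\tr\bigl(\eta\,([b,b^*]+(b_z)^*)\bigr)\dd x\dd y .
$$
On subtracting \eqref{donaldson} we obtain
\begin{equation}\label{H-dot}
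\dot H=-\frac2\pi\re\int_M\tr(\eta\,b_z)\dd x\dd y .
\end{equation}
If $g_t$ is holomorphic in $\lambda$, so is this integral. This proves the lemma when $g=\exp\eta(\lambda)$ with $\eta$ holomorphic. It also holds when $g$ is unitary and independent of $\lambda$, for then $H$ is a real affine function of $B(\lambda)$. Near any $a\in U$, the polar decomposition of $g(a)$ expresses $g$ as a product of transformations of these two kinds. By (D1), the corresponding functions $H$ add.
\end{proof}

Recall the \emph{Iwasawa decomposition} \cite[Theorem 8.1.1]{pressley-segal}: multiplication
$$
\Omega\U n\times\Lambda^+\GL\to\Lambda\GL
$$
is a diffeomorphism. Here $\Lambda\GL$ is the group of smooth loops, $\Omega\U n$ consists of the unitary loops with value $I$ at $\lambda=1$, and $\Lambda^+\GL$ consists of the loops which extend to holomorphic maps $\dn\to\GL$. Given a smooth family of metrics $h(\lambda)$ $(\lambda\in S^1)$, we apply this to $h^{1/2}$. We obtain a gauge transformation $g$ over $\dn$, smooth up to the boundary, with
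\begin{equation}\label{iwasawa}
g^*g=h\ \text{ on }S^1,\qquad g(1)=h(1)^{1/2}.
\end{equation}

\begin{proposition}\label{pr:subharmonic}
For any holomorphic family $B$, the function
$$
u_B(\lambda)=\|B(\lambda)\|^2-\kappa(B(\lambda))
$$
is subharmonic or identically $-\infty$.
\end{proposition}

\begin{proof}
It is upper semicontinuous. Take a closed disc in $U$ with centre $a$ and boundary $C$, and let $\chi$ be a continuous function on $C$ with $\chi<\kappa\circ B$. Lemma \ref{le:patch} gives metrics $h(\lambda)$ with $L_{B(\lambda)}(h(\lambda))<-\chi(\lambda)$ on $C$. Factorize $h=g^*g$ over the disc as in \eqref{iwasawa}. The function
$$
v=\|B\|^2+L_B(g^*g)=\|g\cdot B\|^2-H
$$
is continuous on the closed disc. It is subharmonic inside, because $g\cdot B$ is holomorphic and $H$ is harmonic. Since $u_B\le v$, we see that $u_B(a)$ is at most the mean of $v$ over $C$, and so at most the mean of $\|B\|^2-\chi$. Now let $\chi$ increase to $\kappa\circ B$.
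\end{proof}

From now on, all families are assumed to have $u_B\not\equiv-\infty$. This holds if one member is flat or semistable.

\begin{definition}
The \emph{measure of the family} $B$ is the positive, locally finite measure $\nu_B=\frac1{4\pi}\Delta u_B$. The \emph{multiplicity} of $B$ at $a$ is $m_B(a)=\nu_B(\{a\})$.
\end{definition}

With this normalization, $\log|\lambda-a|^2$ gives the unit point mass $\delta_a$, and $|\lambda|^2$ gives $\mathrm dA/\pi$, where $\mathrm dA$ is Lebesgue measure. By \eqref{kappa-gauge}, $u_{g\cdot B}=u_B+H$. Hence
\begin{equation}\label{invariance}
\nu_{g\cdot B}=\nu_B\,,
\end{equation}
that is, \emph{$\nu_B$ depends only on the holomorphic bundle over $U\times M$}.

\subsection{Steps and multiplicities}

We now compute $\nu_B$. For a subbundle $\alpha$ of $\CC^n$, let $\pi_\alpha$ be the orthogonal projection onto it and put $\pi_\alpha^\perp=I-\pi_\alpha$. The off-diagonal blocks of the operator $\partial_{\zbar}+b$ with respect to $\alpha\oplus\alpha^\perp$ are
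$$
X=\pi_\alpha^\perp\bigl(b+(\pi_\alpha)_{\zbar}\bigr)\pi_\alpha\,,\qquad
Y=\pi_\alpha\bigl(b-(\pi_\alpha)_{\zbar}\bigr)\pi_\alpha^\perp\,.
$$
Suppose that $\alpha$ is a holomorphic subbundle of $V_{B(a)}$, which means that $X(a)=0$. Let $\beta$ be a holomorphic function on $U$ whose only zero is a simple zero at $a$, and set
$$
\wt B=(\beta\pi_\alpha+\pi_\alpha^\perp)\cdot B=(\pi_\alpha+\beta\pi_\alpha^\perp)^{-1}\cdot B .
$$
This replaces $X$ and $Y$ by $X/\beta$ and $\beta Y$, and leaves the diagonal blocks unchanged. So $\wt B$ extends to a holomorphic family over $U$. We say that it is obtained from $B$ by a \emph{step at $a$ along $\alpha$}. The case $\beta=\lambda$ corresponds to the $\lambda$-steps of \cite{segal,svensson-wood}. For $a\in\dn$, we speak of a \emph{Blaschke step} if $\beta$ is the automorphism $\beta_a$ of $\dn$ with $\beta_a(a)=0$ and $\beta_a(1)=1$; here $U$ is a small neighbourhood of $\overline\dn$. The factor is then unitary on $S^1$ and equal to $I$ at $\lambda=1$.

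\begin{lemma}\label{le:step}
Under a step at $a$ along $\alpha$, we have $\nu_{\wt B}=\nu_B-(\deg\alpha)\,\delta_a$.
\end{lemma}

\begin{proof}
Write $p=\pi_\alpha$ and $p^\perp=\pi_\alpha^\perp$. For $\lambda\ne a$, choose $\ell$ with $e^\ell=\beta(\lambda)$ and take the path $g_t=\exp(t\ell p)$ in \eqref{H-dot}. After an integration by parts, $\dot H=\frac2\pi\re\bigl(\ell\int_M\tr(p_zb)\dd x\dd y\bigr)$. Only the off-diagonal part of $b$ contributes, and at time $t$ this is
$$
e^{-t\ell}X+e^{t\ell}Y-p^\perp p_{\zbar}\,p+p\,p_{\zbar}\,p^\perp .
$$
By the Chern--Weil formula,
$$
\frac1\pi\int_M\tr\bigl(p_z(p^\perp p_{\zbar}\,p-p\,p_{\zbar}\,p^\perp)\bigr)\dd x\dd y
=\frac1\pi\int_M\bigl(|p^\perp p_{\zbar}|^2-|p^\perp p_z|^2\bigr)\dd x\dd y=\deg\alpha .
$$
Integrating from $t=0$ to $t=1$, we find that $u_{\wt B}=u_B+H$ away from $a$, where
$$
H=-(\deg\alpha)\log|\beta|^2+\frac2\pi\re\int_M\tr\Bigl(p_z\bigl((1-\beta^{-1})X+(\beta-1)Y\bigr)\Bigr)\dd x\dd y .
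$$
As $X(a)=0$, the last term is harmonic on all of $U$.
\end{proof}

\begin{proposition}\label{pr:measure}
Let $B$ be a holomorphic family.
\begin{itemize}
\item[(i)] The multiplicity $m_B(a)$ is a non-negative integer, and is zero if and only if $V_{B(a)}$ is semistable. It equals $\sum\deg\alpha_i$ for any sequence of steps at $a$, along subbundles $\alpha_i$, after which the bundle at $a$ is semistable.
\item[(ii)] On the open set where $V_{B(\lambda)}$ is stable, $\nu_B=\frac1\pi\|B'(\lambda)^{\mathrm{harm}}\|^2\dd A$. Here $B'=\partial B/\partial\lambda$, and its harmonic part and norm are taken with respect to a flat metric on $V_{B(\lambda)}$. Thus $\nu_B$ is the pull-back of the $L^2$ K\"ahler form of the moduli space of stable bundles.
\item[(iii)] If $M=S^2$, then $\nu_B=\sum_am_B(a)\delta_a$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $V_{B(a)}$ is semistable, then $u_B(a)$ is finite by (D3), so there is no atom at $a$. Otherwise we can make a step along a subbundle of positive degree, and this lowers the multiplicity by that degree. Since multiplicities are finite and non-negative, we reach a semistable bundle after finitely many such steps. All the claims now follow from Lemma \ref{le:step}.

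(ii) Fix $a$ with $V_{B(a)}$ stable. By (D3) and \eqref{invariance}, we may assume that $B(a)$ is flat. After a further gauge transformation $\exp((\lambda-a)\eta)$, we may assume that $B'(a)$ is harmonic. Then $F_{B(\lambda)}=O(|\lambda-a|^2)$. The Hessian of $L_{B(a)}$ at $I$ is a positive multiple of the Laplacian on Hermitian endomorphisms, whose kernel consists of the scalars. So the implicit function theorem gives minimizing metrics $h(\lambda)=I+O(|\lambda-a|^2)$ which depend smoothly on $\lambda$. Hence $\kappa\circ B$ is smooth and $O(|\lambda-a|^4)$, and $\Delta u_B(a)=4\|B'(a)\|^2$.

(iii) A semistable bundle of degree zero on $S^2$ is trivial and has $H^1=0$, so its sections extend holomorphically to nearby members of the family. Away from the atoms, $B$ is therefore locally gauge equivalent to $0$.
\end{proof}

We call the points with $m_B(a)>0$ the \emph{jumping points}. By (i), they form a discrete set.

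\section{An identity for the weighted degree}\label{sec:identity}

For $\zeta\in S^1$, let $P_\zeta(\lambda)=(1-|\lambda|^2)/|\zeta-\lambda|^2$ be the Poisson kernel. On $S^1$ we write $\lambda=e^{\mathrm i\theta}$.

\begin{proposition}\label{pr:identity}
Let $B$ be a holomorphic family over a neighbourhood of $\overline\dn$, and suppose that $B(\zeta)$ is flat for some $\zeta\in S^1$. Then
\begin{equation}\label{identity}
\frac1\pi\int_\dn P_\zeta\,\|B'\|^2\dd A=\int_\dn P_\zeta\dd\nu_B+\int_{S^1}\frac{\kappa(B(\lambda))}{|\lambda-\zeta|^2}\,\frac{\mathrm d\theta}{2\pi}\,.
\end{equation}
\end{proposition}

\begin{proof}
We may take $\zeta=1$. Write $\kappa$ for $\kappa\circ B$, and put $\sigma=\frac1\pi\|B'\|^2\dd A$ and
$$
G(w,a)=\log\Bigl|\frac{1-\bar aw}{w-a}\Bigr|^2=\log\Bigl(1+\frac{(1-|w|^2)(1-|a|^2)}{|w-a|^2}\Bigr).
$$
Apply the Poisson--Jensen formula \cite[\S4.5]{ransford} to $\|B\|^2$ and to $u_B$, and subtract. For $w\in\dn$ this gives
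\begin{equation}\label{jensen}
\kappa(w)+\int_\dn G(w,a)\dd\sigma(a)=\int_\dn G(w,a)\dd\nu_B(a)+\int_{S^1}\frac{1-|w|^2}{|\lambda-w|^2}\,\kappa(\lambda)\,\frac{\mathrm d\theta}{2\pi}\,.
\end{equation}
We average this over the disc $\Delta_\epsilon$ with centre $1-\epsilon$ and radius $\epsilon/2$, divide by $2\epsilon$, and let $\epsilon\to0$.

Consider the first term. Since $u_B$ is subharmonic and $u_B(1)=\|B(1)\|^2$, the mean of $\kappa$ over $\{|w-1|<2\epsilon\}$ is at most the mean of $\|B\|^2-\|B(1)\|^2$, which is $O(\epsilon^2)$. As $\kappa\ge0$, its mean over $\Delta_\epsilon$ is also $O(\epsilon^2)$. So this term disappears in the limit.

Next, let $G_\epsilon(a)$ be the mean of $G(\cdot,a)/2\epsilon$ over $\Delta_\epsilon$. If $a\notin\Delta_\epsilon$, then $G_\epsilon(a)=G(1-\epsilon,a)/2\epsilon$. Hence $G_\epsilon\to P_1$ pointwise on $\dn$. For such $a$ we have $|1-a|\le3|1-\epsilon-a|$, which gives $G_\epsilon(a)\le9P_1(a)$. If $a\in\Delta_\epsilon$, then $P_1(a)\ge2/(9\epsilon)$. Also, for $w\in\Delta_\epsilon$, we have $G(w,a)\le\log(1+9\epsilon^2/|w-a|^2)$, and the mean of this is bounded by an absolute constant. Thus $0\le G_\epsilon\le CP_1$ on $\dn$, with $C$ independent of $\epsilon$.

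In the last term, the kernel becomes $(1-\epsilon/2)/|\lambda-1+\epsilon|^2$. This tends to $|\lambda-1|^{-2}$ and is at most $4|\lambda-1|^{-2}$.

By dominated convergence, the left-hand side tends to the finite limit $\int_\dn P_1\dd\sigma$. By Fatou's lemma, both integrals on the right of \eqref{identity} are therefore finite. Dominated convergence now applies to them too, and gives \eqref{identity}.
\end{proof}

We shall use the average of the cases $\zeta=\pm1$. Set
$$
P=\tfrac12(P_1+P_{-1})=\re\frac{1+\lambda^2}{1-\lambda^2}\,,\qquad
\mathrm d\mu=\Bigl(\frac1{|\lambda-1|^2}+\frac1{|\lambda+1|^2}\Bigr)\frac{\mathrm d\theta}{4\pi}\,,
$$
and
$$
\deg_PB=\int_\dn P\dd\nu_B\,,\qquad
\D(B)=\frac1\pi\int_\dn P\,\|B'\|^2\dd A\,,\qquad
R(B)=\int_{S^1}\kappa(B(\lambda))\dd\mu\,.
$$
We call $\deg_PB$ the \emph{weighted degree}. Note that $P>0$ on $\dn$.

\begin{corollary}\label{co:identity}
Let $B$ be a holomorphic family over a neighbourhood of $\overline\dn$ with $B(1)$ and $B(-1)$ flat. Let $B^{\mathrm{aff}}$ be the affine function of $\lambda$ which agrees with $B$ at $\pm1$. Then
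\begin{equation}\label{two-ways}
\deg_PB+R(B)=\D(B)=\tfrac14\|B(1)-B(-1)\|^2+\D(B-B^{\mathrm{aff}}).
\end{equation}
\end{corollary}

\begin{proof}
The first equality follows from \eqref{identity}. From $P=1+\sum_{k\ge1}(\lambda^{2k}+\bar\lambda^{2k})$ we find that
$$
\frac1\pi\int_\dn Pf'\dd A=\tfrac12\bigl(f(1)-f(-1)\bigr)
$$
for $f=\lambda^k$, and so for all $f$ holomorphic near $\overline\dn$. Hence $B^{\mathrm{aff}}$ and $B-B^{\mathrm{aff}}$ are orthogonal for the Hermitian form $\D$, and $\D(B^{\mathrm{aff}})=\frac14\|B(1)-B(-1)\|^2$.
\end{proof}

\section{Harmonic maps and the sharp bound}\label{sec:harmonic}

\subsection{Basic facts}

We give $\U n$ the metric $|X|^2=\tr(XX^*)$. For a map $\varphi:M\to\U n$, write $\frac12\varphi^{-1}\mathrm d\varphi=A_z\dd z+A_{\zbar}\dd\zbar$. The \emph{pencil} of $\varphi$ is the holomorphic family
$$
B_\varphi(\lambda)=(1-\lambda)A_{\zbar}\dd\zbar\qquad(\lambda\in\cn).
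$$
We denote its bundles, measure and multiplicities by $V^\varphi_\lambda$, $\nu_\varphi$ and $m_\varphi$. The energy $E(\varphi)=\frac12\int_M|\mathrm d\varphi|^2$ is given by
\begin{equation}\label{energy}
E(\varphi)=8\pi\|B_\varphi'\|^2=8\pi\D(B_\varphi).
\end{equation}
For $\lambda\in S^1$, the unitary connection of $B_\varphi(\lambda)$ is
$$
\mathrm d+(1-\lambda^{-1})A_z\dd z+(1-\lambda)A_{\zbar}\dd\zbar .
$$
This is flat at $\lambda=\pm1$ for every $\varphi$. We recall three facts from \cite{uhlenbeck}, see also \cite[\S3.1]{svensson-wood}.
\begin{itemize}
\item[(U1)] The map $\varphi$ is harmonic if and only if $B_\varphi(\lambda)$ is flat for all $\lambda\in S^1$.
\item[(U2)] An \emph{extended solution} for $\varphi$ is a map $\Phi:M\to\Omega\U n$ with $\Phi^{-1}\dbar\Phi=B_\varphi$ on $S^1$. As $M$ is compact, one exists if and only if $\varphi$ is harmonic of finite uniton number.
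\item[(U3)] In that case we may take $\Phi=(\pi_{\alpha_1}+\lambda\pi_{\alpha_1}^\perp)\cdots(\pi_{\alpha_r}+\lambda\pi_{\alpha_r}^\perp)$. Here the partial products are extended solutions for harmonic maps $\varphi_i$, with $\varphi_0$ constant, and the uniton $\alpha_i$ is a holomorphic subbundle of $V_0^{\varphi_{i-1}}$.
\end{itemize}

\subsection{The bound for arbitrary maps}

\begin{theorem}\label{th:main}
Let $M$ be a compact connected Riemann surface and $\varphi:M\to\U n$ any smooth map. Then
\begin{equation}\label{main}
E(\varphi)=8\pi\int_\dn\re\frac{1+\lambda^2}{1-\lambda^2}\dd\nu_\varphi+8\pi R(B_\varphi).
\end{equation}
In particular, $E(\varphi)\ge8\pi\deg_PB_\varphi$, with equality if and only if $\varphi$ is harmonic.
\end{theorem}

\begin{proof}
The formula follows from \eqref{two-ways} and \eqref{energy}. The term $R(B_\varphi)$ is non-negative, and vanishes if and only if $B_\varphi(\lambda)$ is flat for almost all $\lambda\in S^1$. By continuity of the curvature and (U1), this holds if and only if $\varphi$ is harmonic.
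\end{proof}

\begin{corollary}\label{co:valli}
If $\varphi$ is harmonic, then
$$
E(\varphi)=8\pi\,\nu_\varphi(\dn)\qquad\text{and}\qquad\int_\dn\lambda^k\dd\nu_\varphi=0\quad(k\ge1).
$$
\end{corollary}

\begin{proof}
Now \eqref{identity} applies at every $\zeta\in S^1$, and gives $\int_\dn P_\zeta\dd\nu_\varphi=E(\varphi)/8\pi$. Take Fourier coefficients in $\zeta$.
\end{proof}

Thus, when the generic $V^\varphi_\lambda$ is stable, $E(\varphi)/8\pi$ is the number of jumping points in $\dn$, counted with multiplicity, plus the area of a holomorphic disc in the moduli space.

\subsection{Finite uniton number}

\begin{theorem}\label{th:finite}
Any smooth map $\varphi:M\to\U n$ satisfies
\begin{equation}\label{atomic}
E(\varphi)\ge8\pi\sum_{a\in\dn}m_\varphi(a)\,\re\frac{1+a^2}{1-a^2}\,,
\end{equation}
with equality if and only if $\varphi$ is harmonic of finite uniton number. In that case $\nu_\varphi=d\,\delta_0$, where $d=E(\varphi)/8\pi$.
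\end{theorem}

\begin{proof}
The inequality follows from Theorem \ref{th:main}. Suppose that equality holds. Then $R(B_\varphi)=0$, and the restriction of $\nu_\varphi$ to $\dn$ consists of finitely many atoms. By the proof of Proposition \ref{pr:measure}(i), we can remove all of them by finitely many Blaschke steps. The result is a family $\wt B=\Phi\cdot B_\varphi$ with $\deg_P\wt B=0$, where $\Phi$ restricts on $S^1$ to a map $M\to\Omega\U n$. As $\Phi$ is unitary on $S^1$, the family $\wt B$ is flat there. So \eqref{two-ways} gives $\D(\wt B)=0$, whence $\wt B\equiv\wt B(1)=0$. This says that $B_\varphi=\Phi^{-1}\dbar\Phi$, and (U2) applies.

Conversely, let $\varphi$ have finite uniton number. By (U3), its pencil is obtained from the zero family by steps at $0$ along $\alpha_1,\dots,\alpha_r$. Lemma \ref{le:step} gives $\nu_\varphi=-\bigl(\sum\deg\alpha_i\bigr)\delta_0$, and equality follows from Theorem \ref{th:main}.
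\end{proof}

The last step recovers Valli's formula $E(\varphi)=-8\pi\sum\deg\alpha_i$. Since $P\ge1$ on the real diameter of $\dn$, we also obtain the following variational description of the maps parametrized in \cite{fsw,svensson-wood}.

\begin{corollary}\label{co:minimize}
If the pencil of $\varphi$ has at least $d$ jumping points in $(-1,1)$, counted with multiplicity, then $E(\varphi)\ge8\pi d$. The maps which attain this bound are exactly the harmonic maps of finite uniton number and energy $8\pi d$. For $M=S^2$, these are all the harmonic maps of that energy. \qed
\end{corollary}

\begin{example}
(i) Let $n=1$. All line bundles are stable, so $\nu_\varphi$ is a constant multiple of $\mathrm dA$ by Proposition \ref{pr:measure}(ii). Theorem \ref{th:main} reduces to the fact that a harmonic $1$-form has least norm in its cohomology class.

(ii) Let $\varphi=\pi_\alpha-\pi_\alpha^\perp$ be a map into a Grassmannian. Then $V^\varphi_0=\alpha\oplus\alpha^\perp$ holomorphically, so $m_\varphi(0)\ge|\deg\alpha|$ by Lemma \ref{le:step}. Thus \eqref{atomic} contains the classical bound $E(\varphi)\ge8\pi|\deg\alpha|$.

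(iii) Let $\gamma_1\subset\gamma_2$ be holomorphic subbundles of $(\CC^n,\dbar)$ with $\partial_z\gamma_1\subset\gamma_2$, of degrees $-d_1$ and $-d_2$. The mixed pair $\alpha=\gamma_1\oplus\gamma_2^\perp$ is harmonic with unitons $\gamma_1,\gamma_2$. The classical bound sees only $|d_1-d_2|$, whereas $m_\varphi(0)=d_1+d_2$ gives the exact energy.
\end{example}

\section{Factorizations by Blaschke steps}\label{sec:fact}

\subsection{An upper bound for products}

The identity \eqref{two-ways} also gives an inequality in the opposite direction. It applies to products in which the subbundles are holomorphic but need not be unitons.

\begin{proposition}\label{pr:upper}
Start with the zero family, and make Blaschke steps at $a_1,\dots,a_r\in\dn$ along $\alpha_1,\dots,\alpha_r$. Set
$$
\Phi=(\pi_{\alpha_1}+\beta_{a_1}\pi_{\alpha_1}^\perp)\cdots(\pi_{\alpha_r}+\beta_{a_r}\pi_{\alpha_r}^\perp),
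$$
and let $\varphi$ be its value at $\lambda=-1$. Then
$$
E(\varphi)\le-8\pi\sum_{i=1}^rP(a_i)\deg\alpha_i\,,
$$
with equality if and only if $\Phi$ is an extended solution for $\varphi$.
\end{proposition}

\begin{proof}
The resulting family is $B=\Phi^{-1}\dbar\Phi$. It is flat on $S^1$, so $R(B)=0$, and $B^{\mathrm{aff}}=B_\varphi$. By Lemma \ref{le:step} and \eqref{two-ways},
$$
-\sum P(a_i)\deg\alpha_i=\deg_PB=E(\varphi)/8\pi+\D(B-B_\varphi).
$$
The last term vanishes if and only if $B=B_\varphi$.
\end{proof}

\subsection{Maps with the same bundles}

Define the \emph{reduced energy} by
$$
E_{\mathrm{red}}(\varphi)=E(\varphi)-8\pi\sum_{a\in\dn}P(a)m_\varphi(a).
$$
Recall that a holomorphic bundle is \emph{simple} if its only endomorphisms are scalars. Part (ii) of the next result is a version for $\U n$ of the uniqueness up to dressing proved for $\mathrm{SU}(2)$ in \cite{heller}.

\begin{theorem}\label{th:torelli}
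Let $\varphi:M\to\U n$ be harmonic. Let $\psi:M\to\U n$ be any smooth map such that $V^\psi_\lambda\cong V^\varphi_\lambda$ for uncountably many $\lambda\in\cn$.
\begin{itemize}
\item[(i)] We have $E_{\mathrm{red}}(\psi)\ge E_{\mathrm{red}}(\varphi)$, with equality if and only if $\psi$ is harmonic.
\item[(ii)] Suppose that $\psi$ is harmonic and that some $V^\varphi_\lambda$ is simple. Then there are constants $c,k\in\U n$ and a sequence of Blaschke steps, starting from $B_\varphi$, at points $a_i$ along subbundles $\alpha_i$, such that
$$
\psi=c\,\varphi\,\bigl(\pi_{\alpha_1}+\beta_{a_1}(-1)\pi_{\alpha_1}^\perp\bigr)\cdots\bigl(\pi_{\alpha_r}+\beta_{a_r}(-1)\pi_{\alpha_r}^\perp\bigr)\,k .
$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Grauert's theorems \cite{grauert-remmert}, the direct image on $\cn$ of $\mathrm{Hom}(V^\varphi,V^\psi)$ is coherent. Outside a discrete set, its fibre at $\lambda$ is the space of holomorphic homomorphisms $V^\varphi_\lambda\to V^\psi_\lambda$. Choose a point outside that set at which there is an isomorphism. By Cartan's Theorem A, this isomorphism extends to homomorphisms $g(\lambda):V^\varphi_\lambda\to V^\psi_\lambda$, holomorphic in $\lambda\in\cn$.

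Each $\det g(\lambda)$ is a homomorphism between line bundles of degree zero, so it vanishes everywhere on $M$ or nowhere. Hence $g$ is a gauge transformation outside a discrete subset of $\cn$. By \eqref{invariance}, $\nu_\varphi$ and $\nu_\psi$ have the same non-atomic part. So \eqref{main} gives
$$
E_{\mathrm{red}}(\psi)-E_{\mathrm{red}}(\varphi)=8\pi R(B_\psi),
$$
which proves (i).

(ii) For $\lambda\in S^1$, the map $g(\lambda)$ is a holomorphic section of a flat unitary bundle, and so is parallel. By semicontinuity, $V^\varphi_\lambda$ is simple outside a discrete set. Hence $g^*g=\rho(\lambda)I$ on $S^1$, for a real-analytic function $\rho\ge0$. Where $\rho$ vanishes, so does $g$; after dividing $g$ by a polynomial in $\lambda$, we may therefore assume that $\rho>0$. Then $\rho=|f|^2$ with $f$ holomorphic and non-zero near $\overline\dn$. On dividing by $f$, we may assume that $g$ is unitary on $S^1$.

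If $\det g(a)=0$ for some $a\in\dn$, the kernel of $g(a)$ defines a non-zero holomorphic subbundle $\alpha$ of $V^\varphi_a$. We then have $g=\wt g\,(\beta_a\pi_\alpha+\pi_\alpha^\perp)$, where $\wt g$ is holomorphic near $\overline\dn$, is unitary on $S^1$, and maps the family obtained by the Blaschke step to that of $\psi$. Its determinant has fewer zeros in $\dn$.

After finitely many such steps, the remaining factor is invertible on $\overline\dn$ and unitary on $S^1$. By reflection and Liouville's theorem it is independent of $\lambda$. So it equals $g(1)$, which is a holomorphic automorphism of the trivial bundle, and thus a constant $k^{-1}\in\U n$. Finally, $B_\psi(-1)=g(-1)\cdot B_\varphi(-1)$ shows that $\psi\,g(-1)\varphi^{-1}$ is holomorphic on $M$, hence constant. This gives the formula.
\end{proof}

\section{The filtration by energy}\label{sec:filtration}

Let $\B$ be the space of pairs $(B,s)$, where $B$ is a holomorphic family over $\cn$ and $s:M\to\GL$ is a map, such that
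$$
B(1)=0,\qquad B(-1)=s^{-1}\dbar s .
$$
We give it the topology of smooth convergence on compact sets. Thus a point of $\B$ is a holomorphic bundle over $\cn\times M$ with holomorphic trivializations over $\{\pm1\}\times M$.

The gauge transformations over $\cn$ with $g(1)=I$ form a contractible group. It acts by
$$
g\cdot(B,s)=\bigl(g\cdot B,\ s\,g(-1)^{-1}\bigr),
$$
and its orbits are the isomorphism classes in $\B$. By \eqref{invariance}, $\deg_P$ is constant on them. When $M=S^2$, it is just $\sum_{a\in\dn}P(a)m_B(a)$.

\begin{theorem}\label{th:homotopy}
Let $M$ be a compact connected Riemann surface and let $0<c\le\infty$. Then $\varphi\mapsto(B_\varphi,\varphi)$ is a weak homotopy equivalence
$$
\{\varphi\in C^\infty(M,\U n):E(\varphi)<8\pi c\}\ \longrightarrow\ \{(B,s)\in\B:\deg_PB<c\}.
$$
\end{theorem}

\begin{proof}
The map is well defined by Theorem \ref{th:main}. Let $\mathcal X$ be the subset of the target on which $s$ is unitary. There $B(\pm1)$ are flat, so \eqref{two-ways} applies. Let $\mathcal Y\subset\mathcal X$ be the subset on which $\D(B)<c$.

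\emph{Step 1: the target deformation retracts to $\mathcal X$.} Write $s=\varphi e^\eta$ with $\varphi$ unitary and $\eta$ Hermitian, and apply the gauge transformations $\exp\bigl(t(1-\lambda)\eta/2\bigr)$ for $0\le t\le1$.

\emph{Step 2: $\mathcal Y$ deformation retracts to the image of the source.} Use the homotopy $\bigl(B_\varphi+t(B-B_\varphi),\varphi\bigr)$. By \eqref{two-ways}, the value of $\D$ along it is $E(\varphi)/8\pi+t^2\D(B-B_\varphi)$.

It remains to show that $\mathcal Y\subset\mathcal X$ is a weak equivalence. Let $Z$ be a closed ball of any dimension, and let $q\mapsto(B_q,\varphi_q)$ be a continuous map $(Z,\partial Z)\to(\mathcal X,\mathcal Y)$. We deform it into $\mathcal Y$ through maps of pairs.

\emph{Step 3: choice of metrics.} Let $\mathcal H$ be the space of smooth families of metrics $h(\lambda)$ $(\lambda\in S^1)$ with $h(\pm1)=I$. Set
$$
J(q,h)=\D(B_q)+\int_{S^1}L_{B_q(\lambda)}(h(\lambda))\dd\mu .
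$$
We have $L_B(I)=0$ for all $B$, and $I$ is a critical point of $L_B$ when $B$ is flat. So the integrand, which is smooth in $\theta$, vanishes together with its first derivative at $\lambda=\pm1$. Hence $J$ is finite and continuous on $Z\times\mathcal H$. By (D2), it is convex along geodesics in $h$.

We claim that, for each $q$, there is $h$ with $J(q,h)<c$. Since $\D(B_q)-R(B_q)=\deg_PB_q<c$, we can choose a smooth $\rho:S^1\to[0,1]$ vanishing near $\pm1$, and then a continuous $\chi<\kappa\circ B_q$ on $S^1$, such that
$$
\D(B_q)-\int_{S^1}\rho\chi\dd\mu<c .
$$
Lemma \ref{le:patch} gives metrics $h_0(\lambda)$ with $L_{B_q(\lambda)}(h_0(\lambda))<-\chi(\lambda)$ on $S^1$. Then $h=h_0^{\,\rho}$ lies in $\mathcal H$, and $L_{B_q}(h)\le-\rho\chi$ by convexity. This proves the claim.

A second application of Lemma \ref{le:patch}, now to $J-c$, gives a smooth family $e^{\xi_q}\in\mathcal H$, with $\xi_q$ Hermitian, such that
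\begin{equation}\label{J-small}
J(q,e^{\xi_q})<c\qquad(q\in Z).
\end{equation}
Replace $\xi_q$ by a partial sum of its Fourier series in $\theta$, corrected by a term $\xi'_q+\xi''_q\cos\theta$ so that it still vanishes at $\pm1$. These approximations converge smoothly, uniformly in $q$. So we may assume that \eqref{J-small} holds with $\xi_q$ a Laurent polynomial in $\lambda$ of bounded degree.

\emph{Step 4: the deformation.} For $0\le t\le1$, let $g_{q,t}$ be the factor given by \eqref{iwasawa} for $h=e^{t\xi_q}$. The formula
$$
g_{q,t}(\lambda)=\bigl(g_{q,t}(1/\bar\lambda)^*\bigr)^{-1}e^{t\xi_q(\lambda)}\qquad(|\lambda|\ge1)
$$
extends it to a gauge transformation over $\cn$, which depends continuously on $(q,t)$. We have $g_{q,0}=I$ and $g_{q,t}(1)=I$, and $g_{q,t}(-1)$ is unitary. Thus $g_{q,t}\cdot(B_q,\varphi_q)$ is a homotopy in $\mathcal X$. By \eqref{two-ways}, \eqref{invariance} and \eqref{kappa-gauge},
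$$
\D(g_{q,t}\cdot B_q)=\deg_PB_q+R(B_q)+\int_{S^1}L_{B_q}(e^{t\xi_q})\dd\mu=J(q,e^{t\xi_q}).
$$
By \eqref{J-small}, this is less than $c$ at $t=1$ for every $q$. For $q\in\partial Z$ it is also less than $c$ at $t=0$, and hence for all $t$ by convexity. This is the required deformation.
\end{proof}

In particular, every min-max value of the energy has a holomorphic description.

\begin{corollary}
Let $Z$ be a finite complex and $\Gamma$ a homotopy class of maps $Z\to C^\infty(M,\U n)$. Let $\Gamma_\B$ be the corresponding homotopy class of maps $Z\to\B$. Then
$$
\inf_{(\varphi_q)\in\Gamma}\ \max_{q\in Z}E(\varphi_q)=8\pi\inf_{(B_q,s_q)\in\Gamma_\B}\ \sup_{q\in Z}\,\deg_PB_q\,.
$$
\end{corollary}

\begin{proof}
By Theorem \ref{th:homotopy}, applied at the levels $c$ and $\infty$, the class $\Gamma$ has a representative in $\{E<8\pi c\}$ if and only if $\Gamma_\B$ has one in $\{\deg_P<c\}$.
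\end{proof}

\end{document}
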